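\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\ul}{\mathfrak u}\newcommand{\tul}{\widetilde{\mathfrak u}}
\newcommand{\nl}{\mathfrak n}\newcommand{\hl}{\mathfrak h}\newcommand{\pl}{\mathfrak p}
\newcommand{\cl}{\mathfrak c}\newcommand{\ol}{\mathfrak o}\newcommand{\el}{\mathfrak e}
\newcommand{\ur}{\underline{\rho}}\newcommand{\bK}{\mathbf K}\newcommand{\vt}{\vartheta}
\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}\newcommand{\cA}{\mathcal A}

\begin{document}
\title[The fine expansion of the Jacquet--Rallis trace formula]{The fine expansion of the infinitesimal Jacquet--Rallis trace formula for unitary groups}
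\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zydor expressed the terms $J_\ol$ of the infinitesimal Jacquet--Rallis trace formula for unitary groups by zeta integrals when the class $\ol$ is relatively regular semisimple. We give such an expression for every class, in every rank and for every Schwartz function. We write $J_\ol$ as an absolutely convergent sum of invariant distributions, each of which is the value at $s=0$ of a finite sum of explicit zeta integrals. These are built from partial Fourier transforms of the test function and from Arthur's distributions on unitary groups. The latter are in turn determined recursively by the formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context}
Let $E/F$ be a quadratic extension of number fields, $\A$ the adeles of $F$, and $(V,\Phi)$ a non-degenerate hermitian space of dimension $n$, with unitary group $U$ and Lie algebra $\ul$. The relative trace formula of Jacquet and Rallis \cite{JR} is modelled on the action of $U$ on the Lie algebra of a unitary group in $n+1$ variables. Up to a trivial summand, which we drop, this representation is $\tul=\ul\oplus V$.

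A \emph{class} $\cl\subset\ul(F)$ is the set of elements whose semisimple part lies in a given $U(F)$-orbit. The classes of $\tul(F)$ are the non-empty sets
\begin{equation}\label{eq:class}
\ol=\{(X,v): X\in\cl,\ \Phi((z-X)^{-1}v,v)=\lambda\},\qquad \lambda\in E(z).
\end{equation}
For $f\in\cS(\tul(\A))$, Zydor \cite{Zy} regularises the integral of $\sum_{\xi\in\ol}f(x^{-1}\xi)$ over $[U]=U(F)\backslash U(\A)$. He obtains invariant distributions $J_\ol$ and the trace formula $\sum_\ol J_\ol(f)=\sum_\ol J_\ol(\hat f)$. When the characteristic polynomial $\chi$ of $\cl$ is separable, he computes $J_\ol(f)$ as the value at the origin of a finite sum of zeta integrals \cite[Th\'eor\`eme 1.4]{Zy}.

The other classes may contain continuous families of orbits with non-reductive stabilisers. This happens already for $n=2$; see \cite{Zh} for the local theory in that case. Chaudouard and Zydor \cite{CZ} proved descent and transfer for all the $J_\ol$, by an argument that avoids computing them. Lu \cite{L} computed the corresponding terms for the general linear group when the test function has regular support at some place. We know of no formula in the literature for a general $J_\ol$.

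\subsection{Our results}
We replace orbits of pairs $(X,v)$ by orbits of objects that we call \emph{towers}. The radical of $E[X]v$ determines a nilpotent subalgebra of $\ul$, along which we apply the Poisson formula. The dual variable $Y$ produces new vectors, and we start again. The outcome $\gamma$ comes with a nilpotent algebra $\nl$, an isotropic subspace $W$, a hermitian subquotient $V_\gamma$ of $V$, and a partial Fourier transform
\[
f_\gamma(X')=\int_{\nl(\A)}f(X_0+X'+Z,v)\,\psi(\langle Y,Z\rangle)\,dZ,\qquad X'\in\ul(V_\gamma)(\A).
\]

Only certain towers, called \emph{relevant}, contribute. Write $g^*(z)=\bar g(-z)$ for $g\in E(z)$. The orbits of relevant towers are indexed by sequences $(\lambda_j,\nu_j,m_j)_{j\ge1}$. Here $\lambda_j,\nu_j\in E(z)$ vanish at infinity and have monic denominators $p_j,q_j$, the $m_j$ are monic polynomials, almost all equal to $1$, and
\begin{equation}\label{eq:param}
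\lambda_j^*=-\lambda_j,\qquad \nu_j^*=\nu_j,\qquad p_jq_jm_{j+1}\mid m_j .
\end{equation}
Proposition \ref{prop:orbits} says which sequences occur for a given $V$. We put $\kappa(\gamma)=(\lambda_j,\nu_j)_{j\ge1}$.

Fix an admissible metric on $V$ (\S\ref{par:metric}). Each $x\in U(\A)$ then gives a degree $\deg_x$ on subspaces of $V$. To a relevant tower, with stabiliser $U_\gamma$, we attach
\begin{equation}\label{eq:zeta}
\zeta_\gamma(f,s)=\int_{U_\gamma(\A)\backslash U(\A)}\cA_{\cl_\gamma}\big((f_x)_\gamma,s\big)\,e^{-s\deg_xW}\,dx .
\end{equation}
Here $f_x(\xi)=f(x^{-1}\xi)$ and $\cl_\gamma=\{X':X_0+X'\in\cl\}$. The factor $\cA_{\cl_\gamma}$ is Arthur's truncation polynomial for $\ul(V_\gamma)$, taken for the metric induced by $x$, with $t^i$ replaced by $i!\,s^{-i}$ (\S\ref{par:arthur}). If $V_\gamma=0$, it is evaluation at $0$, and \eqref{eq:zeta} is an Euler product for factorisable $f$.

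\begin{theo}[cf. \S\ref{par:main}]\label{thm:main}
Let $\cl$ be any class and let $f\in\cS(\tul(\A))$.
\begin{enumerate}
\item The integrals \eqref{eq:zeta} converge absolutely for $\Re s$ large. For each $\kappa$, the sum over orbits of relevant towers with $\cl_\gamma\ne\varnothing$
\[
Z_{\cl,\kappa}(f,s)=\sum_{\kappa(\gamma)=\kappa}\zeta_\gamma(f,s)
\]
is finite. It extends meromorphically to $\C$. Its only possible pole is $s=1$, of order at most the Witt index of $V$.
\item The distribution $f\mapsto Z_{\cl,\kappa}(f,0)$ is $U(\A)$-invariant and independent of the metric.
\item For every class $\ol$ as in \eqref{eq:class},
\[
J_\ol(f)=\sum_{\kappa:\ \lambda_1=\lambda}Z_{\cl,\kappa}(f,0),
\]
and the series converges absolutely.
\end{enumerate}
\end{theo}

Arthur's distributions enter because $\tul$ contains $\ul\times\{0\}$: the tower with $v=0$ contributes $\cA_\cl(f(\cdot,0),s)$. For their own expansion see \cite{A3}, and \cite{C3} for the coefficients in the case of $GL(n)$. The theorem also determines them by induction on $n$.

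\begin{cor}[cf. \S\ref{par:cons}]\label{cor:arthur}
Let $\varphi\in\cS(V(\A))$ satisfy $\hat\varphi=-\varphi$ and $\varphi(0)=1$. For $\phi\in\cS(\ul(\A))$, the sum of the $-\zeta_\gamma(\phi\otimes\varphi,s)$ over the orbits of relevant towers with $\dim V_\gamma<n$ extends meromorphically to $\C$. It equals $\cA_\cl(\phi,s)+O(s)$ near $s=0$.
\end{cor}

We do not evaluate Arthur's distributions in closed form. Note also that we continue the finite sums $Z_{\cl,\kappa}$, and not each $\zeta_\gamma$ separately.

The main difficulty is that $U$ has no character $|\det|^s$. The weight in \eqref{eq:zeta} depends on the tower, and single terms have poles at $s=0$. We show in Section \ref{sec:cusp} that the weighted sum over towers nevertheless behaves in the cusps like the original kernel, with shifted exponents. Towers are defined in Section \ref{sec:towers}, and the proof is completed in Section \ref{sec:main}.

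The idea of iterating Fourier expansions goes back to Piatetski-Shapiro and Shalika \cite{S}; see also \cite{JZ}. Slopes of lattices are due to Stuhler and Grayson \cite{G}, and are related to truncation in \cite{C2}. The argument of \S\ref{par:holo} follows \cite{A1} and \cite{Zy}.

\section{Prolegomena}

\subsection{Preliminaries for the trace formula}
The form $\Phi$ is linear in its first variable, and subspaces of $V$ are $E$-subspaces. We identify vector spaces with their rational points. Unipotent groups and vector spaces carry the adelic measure of covolume $1$. From now on $\cl$ may be any union of classes with the same characteristic polynomial $\chi$. If $X$ lies in the Lie algebra $\pl$ of a parabolic subgroup $P$, then $X+\nl_P$ lies in the class of $X$ \cite[\S2]{C1}.

We use the notation $\mathfrak a_P$, $d_P$, $A_P^\infty$, $H_P$, $\rho_P$, $\tau_P$, $\hat\tau_P^Q$, $\hat\theta_P$ and the measures of \cite{Zy}. The maximal compact subgroup is denoted by $\bK$. Standard parabolic subgroups stabilise subflags of a maximal isotropic flag $V_1\subset\dots\subset V_d$. Let $V_P$ be the largest member of the flag of $P$, and $\ur_P$ the sum of the weights of $A_P$ on the $F$-space $V_P$. It is positive on the fundamental coweights of $P$ \cite[Lemme 4.2]{Zy}. Put $\tilde\nl_P=\nl_P\oplus V_P$ and
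\[
k_{P,\ol}(x)=\sum_{\xi\in(\ol\cap(\pl\oplus V_P^\perp))/\tilde\nl_P}\int_{\tilde\nl_P(\A)}f_x(\xi+Z)\,dZ .
\]
Fix a sufficiently regular $T$. For a family of functions $\varphi_P$ on $M_P(F)N_P(\A)\backslash U(\A)$, indexed by the standard $P$, put
\begin{gather*}
\Lambda_Q\varphi(x)=\sum_{P\subset Q}(-1)^{d_P-d_Q}\sum_{\delta\in P(F)\backslash Q(F)}\hat\tau_P^Q(H_P(\delta x)-T)\varphi_P(\delta x),\\
I_Q(\varphi)=\int_{\bK}\int_{M_Q(F)\backslash M_Q(\A)^1}\Lambda_Q\varphi(mk)\,dm\,dk .
\end{gather*}
All we need about $J_\ol$ is the formula \cite[Th\'eor\`eme 4.5]{Zy}
\begin{equation}\label{eq:J}
J_\ol(f)=\sum_Q(-1)^{d_Q}\hat\theta_Q(\ur_Q)^{-1}e^{\ur_Q(T)}I_Q(k_{\bullet,\ol}).
\end{equation}

\subsection{Metrics and slopes}\label{par:metric}
A \emph{metric} on a $\Q$-space $A$ is a lattice in $A$ together with a Euclidean norm on $A\otimes\R$. Subquotients, duals and spaces of maps inherit metrics. The degree $\deg A$ is minus the logarithm of the covolume; it is additive in exact sequences. The \emph{size} of a vector is the maximum of its norm and its denominator. For maps we use the operator norm. Sesquilinear pairings are measured through their trace to $\Q$.

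For an $E$-space $A$ put $\mu(A)=\deg A/\dim_\Q A$. Let $\mu^+(A)$ be the largest slope of a non-zero $E$-subspace and $\mu^-(A)$ the smallest slope of a non-zero $E$-quotient. For an extension, $\mu^+$ is at most the larger, and $\mu^-$ at least the smaller, of its values on the two pieces. The degree is supermodular, so $A$ has a unique Harder--Narasimhan (HN) filtration by $E$-subspaces, with semistable quotients of strictly decreasing slopes \cite{G}.

\begin{lem}\label{lem:slope}
Let $A,A'$ be metrised $E$-spaces of dimension at most $n$, and $r\ge0$.
\begin{enumerate}
\item[(a)] The image of a map $A\to A'$ of size $\le e^r$ has $\mu^-\ge\mu^-(A)-2r$. In particular the map vanishes if $\mu^-(A)-\mu^+(A')>2r$. A pairing on $A\times A'$ of size $\le e^r$ vanishes if $\mu^-(A)+\mu^-(A')>2r$.
\item[(b)] If an isomorphism $A\to A'$ has size $\le e^r$ and $\deg A'-\deg A\le r$, its inverse has size $e^{O(r)}$.
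\item[(c)] Suppose $\mu^-(A)\ge-r$. Let $A_0$ be the radical of a hermitian or skew-hermitian form on $A$ of size $\le e^r$. Then $\mu^-(A_0)\ge-O(r)$, and the inverse of the form on $A/A_0$ has size $e^{O(r)}$.
\end{enumerate}
\end{lem}
\begin{proof}
An isomorphism that maps one lattice into the other with index $i$ has real determinant $\pm i\,e^{\deg A-\deg A'}$. After clearing denominators, this gives (a), and also (b) by Cramer's rule. In (c) it gives $-O(r)\le\deg(A/A_0)\le O(r)$. So (b) applies, and $\deg(A_0/A_1)=\deg(A/A_1)-\deg(A/A_0)\ge-O(r)$ for every $A_1\subset A_0$.
\end{proof}

A metric on $V$ is \emph{admissible} if $\Phi$ has size $1$. We fix one. An element $x\in U(\A)$ moves the lattice by its finite part and replaces the norm by $\|x_\infty^{-1}\cdot\|$. This gives another admissible metric, with degree $\deg_x$, and
\begin{equation}\label{eq:deg}
\deg_{px}V_P=\ur_P(H_P(p))+\deg_xV_P,\qquad p\in P(\A).
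\end{equation}
Admissibility passes to the spaces $A/(A\cap A^\perp)$. By (a), a subspace with $\mu^->0$ is isotropic, and for isotropic $D\subset D'$ we have
\begin{equation}\label{eq:dual}
\mu^+(D^\perp/D'^\perp)\le-\mu^-(D'/D).
\end{equation}

\subsection{Arthur's polynomial}\label{par:arthur}
Let $D=(0=D_0\subsetneq\dots\subsetneq D_l)$ be an isotropic flag, of length $|D|=l\ge0$. Let $\pl_D$ be its parabolic algebra, with nilradical $\nl_D$. For $\phi\in\cS(\ul(\A))$ and $t\in\R$ put
\begin{gather*}
k_D(\phi)=\sum_{X\in(\cl\cap\pl_D)/\nl_D}\int_{\nl_D(\A)}\phi(X+Z)\,dZ,\\
A^t_\cl(\phi)=\int_{[U]}\ \sum_{D:\ \deg_xD_j>t\ \forall j\ge1}(-1)^{|D|}k_D(\phi_x)\,dx .
\end{gather*}

This is the truncated integral of \cite{C1} with a variable parameter. Indeed, define $T_Q(t,k)\in\mathfrak a_Q$ by $\ur_R(T_Q(t,k))=t-\deg_kV_R$ for all maximal $R\supset Q$. For the flag of $P$ and $x\in P(\A)k$, the condition on degrees reads $\hat\tau_P(H_P(x)-T_P(t,k))=1$. Apply the identity
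\[
\hat\tau_P(H-H')=\sum_{Q\supset P}(-1)^{d_Q}\hat\tau_P^Q(H)\Gamma'_Q(H,H')
\]
of \cite[\S2]{A2} and the Iwasawa decomposition. We get $A_\cl^t(\phi)=\sum_QJ_\cl^{M_Q,T}(\phi_{Q,t})$, where the $J_\cl^{M_Q,T}$ are the absolutely convergent truncated integrals of \cite[Th\'eor\`eme 3.1]{C1} and
\[
\phi_{Q,t}(X)=\int_\bK\int_{\nl_Q(\A)}\phi_k(X+Z)\int_{\mathfrak a_Q}\Gamma_Q'(H,T_Q(t,k)-T)\,dH\,dZ\,dk .
\]
The innermost integral is a polynomial in $t$ \cite[Lemma 2.2]{A2}. Hence so is $A_\cl^t(\phi)$, and
\[
\cA_\cl(\phi,s)=\int_0^\infty se^{-st}A^t_\cl(\phi)\,dt
\]
is a polynomial in $1/s$.

\subsection{Partial Fourier transforms}
Fix a non-trivial character $\psi$ of $F\backslash\A$ and put $\langle X,Y\rangle=\operatorname{Tr}(XY)$. Let $\Xi=\ul\times\ul\times V$. For an $F$-subspace $\nl\subset\ul$ and $\xi=(X,Y,v)\in\Xi$, the integral
\[
I_\nl(\xi,f)=\int_{\nl(\A)}f(X+Z,v)\psi(\langle Y,Z\rangle)\,dZ
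\]
depends only on $\xi$ modulo $\nl\times\nl^\perp$. For a bounded function $\omega$ on $\Xi/(\nl\times\nl^\perp)$ put
\[
\Theta_\nl(\omega,f)=\sum_{\xi\in\Xi/(\nl\times\nl^\perp)}\omega(\xi)I_\nl(\xi,f).
\]
The sum converges absolutely. The Poisson formula on $\nl'/\nl$ gives
\begin{equation}\label{eq:poisson}
\Theta_\nl(\omega,f)=\Theta_{\nl'}(\omega,f)\quad\text{if $\nl\subset\nl'$ and $\omega$ is invariant under $\nl'\times\nl^\perp$.}
\end{equation}

\section{Towers}\label{sec:towers}

\subsection{Definition}
For subspaces $A,A'\subset V$, let $A\wedge A'\subset\ul$ be spanned by the maps $u\mapsto\Phi(u,a')a-\Phi(u,a)a'$ with $a\in A$, $a'\in A'$. Its orthogonal is $\{Y:\Phi(YA,A')=0\}$.

A \emph{chain} is a sequence $\Sigma=(0=S_0\subset S_1\subset\cdots)$ of subspaces whose radicals $W_j=S_j\cap S_j^\perp$ increase. Repetitions are allowed. Put $\nl(\Sigma)=\sum_jW_j\wedge S_j^\perp$. This space lies in the nilradical attached to the flag $(W_j)$, and
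\begin{equation}\label{eq:chain}
\nl(\Sigma)S_j\subset W_{j-1},\qquad \nl(\Sigma)^\perp=\{Y:YW_j\subset S_j\text{ for all }j\}.
\end{equation}

Let $\xi=(X,Y,v)\in\Xi$, and consider the skew-hermitian form $\Psi(u,u')=\Phi(Yu,u')$. If $S$ is $X$-stable with radical $W$, let $K$ be the radical of $\Psi|_W$ and put
\[
S^+=S+E[X]\,YK .
\]
The space $W^\perp$ is $X$-stable and contains $S$ and $YK$, so it contains $S^+$. It follows that both $W$ and $K$ increase when $S$ is replaced by $S^+$.

We therefore get a chain by setting $S_1=E[X]v$ and $S_{j+1}=S_j^+$, with subspaces $K_j\subset W_j\subset S_j$. It is constant from $j=n$ on, and we write $K\subset W\subset S$ for the final terms. The definition shows the following.
\begin{itemize}
\item[$(*)$] The spaces $S_1,\dots,S_{i+1}$ do not change if we add to $X$ an element mapping $S_j$ into $S_{j-1}$ for $j\le i+1$, or to $Y$ an element mapping $W_j$ into $S_j$ for $j\le i$.
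\end{itemize}
Put $\nl=\nl(S_\bullet)$ and $\hl=\nl+S^\perp\wedge S^\perp$. The \emph{tower} of $\xi$ is
\[
\gamma=(X+\hl)\times(Y+\nl^\perp)\times\{v\}.
\]
By $(*)$ and \eqref{eq:chain}, the towers form a $U(F)$-equivariant partition of $\Xi$.

\subsection{The invariants}\label{par:inv}
Each class in $S_j/S_{j-1}$ has a representative orthogonal to $S_{j-1}$, because $S_j\subset W_{j-1}^\perp$. Evaluating $\Phi$ on these representatives gives a form $\Phi_j$ on $S_j/S_{j-1}$, with radical $W_j/W_{j-1}$. In the same way $\Psi$ gives a form $\Psi_j$ on $W_j/W_{j-1}$, with radical $K_j/K_{j-1}$.

Put $\cK_0=E$. We define surjections $\pi_j:E[z]\otimes_E\cK_{j-1}\to S_j/S_{j-1}$ and spaces $\cK_j=\pi_j^{-1}(K_j/K_{j-1})$ by
\[
\pi_1(g)=g(X)v,\qquad \pi_{j+1}(g\otimes k)=g(X)Y\pi_j(k).
\]
Let $\kappa(\xi)=(\pi_j^*\Phi_j,\pi_j^*\Psi_j)_{j\ge1}$. The space carrying each of these forms is determined by the preceding forms. So $\kappa$ takes values in a set that does not depend on $V$.

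The construction uses only the action of $X$ on the $S_j/S_{j-1}$ and the maps $Y:W_j\to V/S_j$. Hence $\kappa$ is constant on towers and on their orbits. The first form is equivalent to $\lambda_1=\Phi((z-X)^{-1}v,v)$. For relevant towers we recover the $\kappa$ of the introduction in \S\ref{par:orbits}.

Let $L$ be an isotropic subspace and put $\tilde S_j=S_j+L$. For $i\ge0$ consider the condition
\[
(C_i)\qquad L\perp S_i+Ev\quad\text{and}\quad XL+YL\subset\tilde S_i .
\]

\begin{lem}\label{lem:addL}
\begin{enumerate}
\item[(a)] $(C_i)$ implies $(C_{i+1})$. It also implies $\tilde S_{i+1}=\tilde S_i^+$ if $i\ge1$.
\item[(b)] Under $(C_{i+1})$, the invariant $\kappa$ can be computed, by the same rule, from the chain $(S_1,\dots,S_i,\tilde S_{i+1},\tilde S_{i+2},\dots)$. If moreover $XL\subset\tilde S_i$, the quotient $\tilde S_{i+1}/S_i$ may be replaced by $\tilde S_{i+1}/\tilde S_i$.
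\item[(c)] Under $(C_0)$, the triple induced on $L^\perp/L$ has chain $(\tilde S_j/L)$ and the same $\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
Under $(C_i)$, the space $\tilde S_i$ is $X$-stable with radical $W_i+L$, and the radical of $\Psi$ on $W_i+L$ is $K_i+L$. For $i\ge1$ this gives $\tilde S_i^+=\tilde S_{i+1}$, whose radical contains $L$. For $i=0$ we have $E[X]v\subset L^\perp$. This proves (a).

In (b), the space $L$ lies in the radicals of both forms at each step $j>i$, and $YL\subset\tilde S_{i+1}$. So $\Phi_j$ and $\Psi_j$ are pulled back from the new quotients, and the maps induced by the $\pi_j$ satisfy the same recursion. Part (c) follows from (a) and (b).
\end{proof}

\subsection{Expansion of the kernel}\label{par:exp}
Put $V_\gamma=S^\perp/W$ and $B=(S+YW)^\perp$. Since $YK\subset S$, we have $S^\perp=W+B$ and $W\cap B=K$. Thus $B/K\simeq V_\gamma$. A triple in $\gamma$ defines two elements $X',Y'$ of $\ul(V_\gamma)$: the first is induced by $X$, and the second represents the form $\Psi$ on $B/K$.

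Choose a complement $B_0$ of $K$ in $B$. It identifies $U(V_\gamma)$ with $U(B_0)\subset U$, and $\hl=\nl\oplus\ul(V_\gamma)$. Choose $X_0\in X+\hl$ with $X_0B_0=0$. This is possible because $\hl$ contains $B_0\wedge B_0$ and $W\wedge B_0$. Define $f_\gamma$ and $\cl_\gamma$ as in the introduction. As $X_0$ commutes with $U(V_\gamma)$, the set $\cl_\gamma$ is a union of classes.

We view an isotropic flag $D$ of $V_\gamma$ as a flag $W=D_0\subsetneq\dots\subsetneq D_l$ in $S^\perp$. Prolong the chain of $\gamma$ by the spaces $S+D_j$. The resulting algebra is $\nl_{\gamma,D}=\nl\oplus\nl_D$. Put $k_{\gamma,D}(f)=k_D(f_\gamma)$, formed with $\cl_\gamma$. Then
\begin{equation}\label{eq:kgD}
k_{\gamma,D}(f)=\Theta_{\nl_{\gamma,D}}(\omega,f),
\end{equation}
where $\omega$ is the characteristic function of the triples of $\gamma$ with $X\in\cl$ and $X',Y'\in\pl_D$. For the trivial flag we write $k_\gamma(f)$.

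For an isotropic $L$, condition $(C_n)$ is equivalent to
\begin{equation}\label{eq:Cn}
L\subset B,\quad\text{and $X',Y'$ stabilise $(W+L)/W$.}
\end{equation}
This follows from $(S+L)^\perp=W+(B\cap L^\perp)$, which holds for $L\subset B$.

\begin{lem}\label{lem:partition}
For $\ol$ as in \eqref{eq:class}, the sum of the $k_\gamma(f)$ over the towers with $\lambda_1=\lambda$ equals $\sum_{\xi\in\ol}f(\xi)$.
\end{lem}
\begin{proof}
The sum converges absolutely by Lemma \ref{lem:basic} below. Let $\nl_i=\nl(S_1,\dots,S_i)$. By $(*)$, the set of triples with $(X,v)\in\ol$ and with given $S_1,\dots,S_{i+1}$ is invariant under $\nl_{i+1}\times\nl_i^\perp$. So \eqref{eq:poisson} lets us replace $\nl_{i+1}$ by $\nl_i$, after which we sum over $S_{i+1}$. Do this for $i=n-1,\dots,0$.
\end{proof}

\subsection{Orbits}\label{par:orbits}
The stabiliser $U_\gamma$ acts trivially on each $S_j/S_{j-1}$, because $\pi_j$ is canonical and surjective. The pointwise stabiliser of $S_1$ is an extension of $U(S_1^\perp/W_1)$ by $\exp(W_1\wedge S_1^\perp)$. Iterating, we find $U_\gamma\subset U(V_\gamma)\ltimes\exp\nl$. The latter group fixes $v$ and $X+\hl$, and $U(V_\gamma)$ fixes $Y+\nl^\perp$. Hence
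\[
U_\gamma=U(V_\gamma)\ltimes N_\gamma,
\]
where the Lie algebra of $N_\gamma$ is the radical of the form $\langle Y,[\cdot,\cdot]\rangle$ on $\nl$. This group is unimodular, and we give it the product measure.

The linear form on $\hl$ that equals $\langle Y,\cdot\rangle$ on $\nl$ and vanishes on $B\wedge B$ is $U_\gamma$-invariant. So for $y\in U(V_\gamma)(\A)$ and $u\in N_\gamma(\A)$ we have
\begin{equation}\label{eq:equiv}
(f_y)_\gamma=(f_\gamma)_y,\qquad (f_u)_\gamma=\psi(\langle Y,X_0-u^{-1}X_0u\rangle)\,f_\gamma .
\end{equation}
We call $\gamma$ \emph{relevant} if this character of $N_\gamma(\A)$ is trivial. That happens if and only if the form $\langle Y,[X_0,\cdot]\rangle$ on $\nl$ equals $\langle Y,[Z,\cdot]\rangle$ for some $Z\in\nl$. Equivalently, some triple of $\gamma$ satisfies
\begin{equation}\label{eq:rel}
[X,Y]W_j\subset S_j\quad\text{for all }j.
\end{equation}

Condition \eqref{eq:rel} says that $\Psi$ is $X$-invariant on each $W_j\times S_j^\perp$. It implies:
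\begin{itemize}
\item[(R)] each $\Psi_j$ is $X$-invariant, and each map $Y:K_j/K_{j-1}\to S_{j+1}/S_j$ commutes with $X$.
\end{itemize}
Under (R), the module $S_j/S_{j-1}$ is cyclic, with a generator $v_j$ defined by $v_1=v$ and
\begin{align*}
\lambda_j&=\Phi_j((z-X)^{-1}v_j,v_j),& w_j&=p_j(X)v_j,\\
\nu_j&=\Psi_j((z-X)^{-1}w_j,w_j),& v_{j+1}&=Yq_j(X)w_j .
\end{align*}
Here $p_j,q_j$ are the denominators of $\lambda_j,\nu_j$. Indeed $w_j$ generates $W_j/W_{j-1}$, and $q_j(X)w_j$ generates $K_j/K_{j-1}$. Let $m_j$ be the minimal polynomial of $v_j$. Then \eqref{eq:param} holds, and $\kappa$ is equivalent to $(\lambda_j,\nu_j)_j$.

Let $H(\lambda_j)$ be the space $E[z]/(p_j)$, with the hermitian form that sends $(g,h)$ to the coefficient of $z^{-1}$ in the expansion of $gh^*\lambda_j$ at infinity.

\begin{prop}\label{prop:orbits}
The orbits of relevant towers correspond bijectively to the sequences \eqref{eq:param} such that $V$ contains the orthogonal sum of the $H(\lambda_j)$ and of $\sum_j\deg(m_j/p_j)$ hyperbolic planes. The orthogonal complement is isomorphic to $V_\gamma$. If $\cl_\gamma\neq\varnothing$, then $\prod_j m_j\,(m_j/p_j)^*$ divides $\chi$.
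\end{prop}
\begin{proof}
Towers make sense with $v$ replaced by any linear map $\sigma:\cK_0\to V$, and we first describe all their orbits. Put
\[
V'=S_1^\perp/W_1\simeq W_1^\perp/S_1,\qquad \sigma'=Y\pi_1:\cK_1\to V',\qquad B_1=(S_1+YW_1)^\perp.
\]
Then $B_1/K_1$ is the orthogonal of the image of $\sigma'$, and it carries $\Psi$. For $j\ge2$, the spaces $W_j$ and $S_j^\perp$ are spanned by $W_1$ and their intersections with $B_1$. So a tower amounts to three successive choices:
\begin{enumerate}
\item[(i)] $\sigma$ and $X|_{S_1}$;
\item[(ii)] the pairing $\Psi$ on $W_1\times S_1^\perp$;
\item[(iii)] a tower for $(V',\sigma')$.
\end{enumerate}

By Witt's theorem, the orbit of (i) is given by $\ker\pi_1$ and the invariant form $\Phi_1$. The only constraint is that $V$ contain the orthogonal sum of $S_1/W_1$ and $\dim W_1$ hyperbolic planes. The stabiliser of (i) maps onto $U(V')$ with kernel $\exp(W_1\wedge S_1^\perp)$.

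This kernel fixes (iii). It acts on $S_1^\perp$ by $u\mapsto u+l(u)$, with $l\in\operatorname{Hom}(V',W_1)$ arbitrary, so it adds to (ii) an arbitrary pairing on $W_1/K_1\times V'$. It is therefore transitive on the pairings (ii) with given $\Psi_1$ and $\sigma'$. By induction, orbits are classified by $(\ker\pi_j,\Phi_j,\Psi_j)_j$, and those satisfying (R) correspond to the stated sequences.

It remains to show that (R) implies relevance. By induction, choose $X$ so that (iii) satisfies \eqref{eq:rel}. By (R), the pairing $\Psi(Xw,u)+\Psi(w,Xu)$ on $W_1\times S_1^\perp$ factors through $W_1/K_1\times V'$. As above, we make it vanish by adding to $X$ an element of $W_1\wedge S_1^\perp$. Then \eqref{eq:rel} holds for $j=1$ and $B_1$ is $X$-stable, so \eqref{eq:rel} holds for all $j$.

Finally, the product in the last assertion is, up to sign, the characteristic polynomial of $X$ on $S\oplus V/W^\perp$.
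\end{proof}

\section{The weighted kernel in the cusps}\label{sec:cusp}

Fix a function $\varepsilon$ of $\kappa$ with $|\varepsilon|\le1$. For $t\in\R$ put
\[
k_\gamma^t(x)=\sum_D(-1)^{|D|}k_{\gamma,D}(f_x),\qquad \vt^t(x)=\sum_\gamma\varepsilon(\kappa(\gamma))\,k^t_\gamma(x).
\]
The first sum is over the flags with $\deg_xD_j>t$ for $j\ge1$, and it is taken to be zero if $\deg_xW>t$.

For standard $P$, put $\bar V=V_P^\perp/V_P$ and write the Lie algebra of $M_P$ as $\mathfrak m'\oplus\ul(\bar V)$. For $X_1\in\mathfrak m'$, form the analogue of $\vt^t(x)$ on $\bar V$, using
\begin{itemize}
\item the metric induced by $x$ and the parameter $t-\deg_xV_P$,
\item the set $\{\bar X:X_1+\bar X\in\cl\}$ in place of $\cl$,
\item the function $\bar\xi\mapsto\int_{\tilde\nl_P(\A)}f_x(X_1+\bar\xi+Z)\,dZ$ in place of $f_x$.
\end{itemize}
Let $\vt_P^t(x)$ be the sum of these over $X_1$. It is left invariant under $M_P(F)N_P(\A)$, and $\vt^t_U=\vt^t$.

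For $a\in A_0^\infty$, let $e^{h_i}$ be its eigenvalue on $V_i/V_{i-1}$. Put $h_{d+1}=0$ and $\|a\|=e^{\max|h_i|}$. Call $a$ \emph{$P$-reduced} if $h_i-h_{i+1}$ is bounded below by a fixed constant whenever $V_i$ is not in the flag of $P$.

In this section $N$ is arbitrary. The exponents $c$, and the constants in $O(r)$ for large $r$, depend only on $n$ and $[E:\Q]$. The constants in $\ll$ are uniform in $t$, $\varepsilon$ and $\cl$, for $f$ in a bounded set and the metric in a compact set. By linearity, the dependence on $f$ is then through a continuous seminorm.

\begin{prop}\label{prop:cusp}
Let $x=ay$, with $a$ $P$-reduced and $y$ in a compact set. Let $P'$ be obtained by adding $V_i$ to the flag of $P$. Then
\[
\vt_P^t(x)\ll\|a\|^ce^{-N\max(0,\,\deg_xV_P-t)},\qquad \vt_P^t(x)-\vt_{P'}^t(x)\ll\|a\|^ce^{-N(h_i-h_{i+1})}.
\]
\end{prop}

The rest of the section proves this. We absorb $y$ into $f$ and the metric, so that $x=a$. Until \S\ref{par:end}, the element $a$ is $U$-reduced, and degrees, slopes and sizes refer to the metric defined by $a$.

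\subsection{The basic estimate}
The \emph{size} of a tower is the size of its image in $\ul/\hl\times\ul/\nl^\perp\times V$. A \emph{term} consists of a tower $\gamma$, a flag $D$ with all $\deg D_j\ge\deg W$, and a class $\xi\in\gamma/(\nl_{\gamma,D}\times\nl_{\gamma,D}^\perp)$. Its value is $I_{\nl_{\gamma,D}}(\xi,f_a)$. Its size is that of $\xi$, and is at least that of $\gamma$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] If $\gamma$ has size $\le e^r$, with $r$ large, then $S_j$, $W_j$ and $K_j$ have $\mu^-\ge-O(r)$. The inverses of $V_\gamma\to V_\gamma^*$ and $B/K\to V_\gamma$ have size $e^{O(r)}$.
\item[(b)] For $r\ge0$, the absolute values of the terms of size $\ge e^r$ have sum $\ll\|a\|^ce^{-Nr}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The vector $v$, the endomorphisms $X$ of $S_{j+1}/S_j$ and the maps $Y:W_j\to V/S_j$ have size $\ll e^r$. The space $S_{j+1}/S_j$ is the sum of the $X^iYK_j$ with $i<n$, and $S_1$ is spanned by the $X^iv$. So the bounds on slopes follow by induction from Lemma \ref{lem:slope}(a),(c).

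Next, $\deg S^\perp=\deg S+O(1)$, so $\deg V_\gamma=\deg(S/W)+O(1)\ge-O(r)$. Lemma \ref{lem:slope}(b) gives the first inverse. The second is the projection along $W$ defined by the inverse of $\Psi$ on $W/K$, and is bounded by Lemma \ref{lem:slope}(c).

(b) Consider terms of size $\le e^r$. By (a), the $S_j$ and $D_j$ have degree $\ge-O(r)$. By Minkowski's theorem, they are spanned by lattice vectors of norm $\ll(e^r\|a\|)^c$ for the fixed metric. The same then holds for $\nl_{\gamma,D}$ and its orthogonal. So there are $\ll(e^r\|a\|)^c$ such terms.

In a single term, the integral at the finite places vanishes unless the denominator of $\xi$ is bounded. At infinity we use the decay of $f$ and integration by parts, uniformly in the subspace of integration. So a term of size $\ge e^r$ is $\ll e^{\deg\nl_{\gamma,D}}e^{-Nr}\ll\|a\|^ce^{-Nr}$. Summing dyadically gives (b).
\end{proof}

If $\deg W\le t$ with $t$ very negative, then $\gamma$ has size $\ge e^{|t|/c}$ by (a). Hence
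\begin{equation}\label{eq:growth}
\sum_\gamma|k_\gamma^t(a)|\ll\|a\|^ce^{-N\max(0,-t)} .
\end{equation}

Let $\eta>0$ be small in terms of the constants in $O(r)$ below, and suppose that $h_1$ is large. Let $k$ be the first index with $h_{k+1}\le\eta h_k$. Then $h_k\ge\eta^dh_1$. Put $L=V_k$ and $r=\eta h_k$, and let $P_k$ be the stabiliser of $L$. We have
\begin{equation}\label{eq:gap}
\mu^-(L)\ge r/\eta-O(1),\qquad\mu^+(V/L)\le r+O(1).
\end{equation}
Call a quantity \emph{negligible} if it is $\ll\|a\|^{-N}$ for all $N$. By Lemma \ref{lem:basic}(b), the terms of size $>e^r$ are negligible in total.

\subsection{Inserting $L$ in the flags}
If $L\subset B$ and $\deg(W+L)\le t$, put
\[
k_{\gamma,L}^t=\sum_D(-1)^{|D|}k_{\gamma,\{W+L\}\cup D}(f_a),
\]
where the members of $D$ strictly contain $W+L$ and have degree $>t$. Otherwise put $k^t_{\gamma,L}=0$.

\begin{lem}\label{lem:insert}
The sum $\sum_\gamma|k_\gamma^t(a)-k^t_{\gamma,L}|$ is negligible. If $t\le h_k/2$, so is $\sum_\gamma|k_\gamma^t(a)|$.
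\end{lem}
\begin{proof}
We may restrict to towers of size $\le e^r$. By Lemmas \ref{lem:slope}(a) and \ref{lem:basic}(a), we have $\Phi(S,L)=0$ and then $\Psi(W,L)=0$. So $L\subset B$. Also $\deg(W+L)\ge\deg L-O(r)>h_k/2$, so the second assertion follows from the first.

We now work in $V_\gamma$, with $L'=(W+L)/W$ and $t'=t-\deg W$. We may assume $L'\ne0$ and $t'\ge0$. The bound on $\deg(W+L)$ and \eqref{eq:gap} give
\begin{equation}\label{eq:gap2}
\mu^-(L')\ge r/\eta-O(1),\qquad\mu^+(V_\gamma/L')\le O(r).
\end{equation}

\emph{Step 1: adding a member at a gap.} Let $D'$ be obtained from $D$ by inserting $D_*$ between consecutive members $D_-\subset D_+$. If $D_*$ comes last, put $D_+=D_-^\perp$. Assume that all members have degree $\ge0$, and that
\[
\mu^-(D_*/D_-)-\mu^+(D_+/D_*)>Cr
\]
for a large constant $C$. We claim that $k_{\gamma,D}(f_a)$ and $k_{\gamma,D'}(f_a)$ differ only by terms of size $>e^r$.

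In a term of $k_{\gamma,D}$ of size $\le e^r$, the element $X'$ stabilises $D_*$, by Lemma \ref{lem:slope}(a). So we keep only the triples with $X'\in\pl_{D'}$, and pass to $\nl_{\gamma,D'}$ by \eqref{eq:poisson}. In a resulting term of size $\le e^r$, the element $Y'\in\pl_D$ induces a map $D_*/D_-\to D_+/D_*$. This map has size $e^{O(r)}$ by Lemma \ref{lem:basic}(a), so it vanishes and $Y'\in\pl_{D'}$. By \eqref{eq:kgD}, this proves the claim.

\emph{Step 2: grouping the flags.} Refine a flag $D$ by the HN filtrations of the $D_j/D_{j-1}$, and by the part of positive slope of the HN filtration of $D_{|D|}^\perp/D_{|D|}$. We get an isotropic flag $G=(G_1,\dots,G_l)$. It has semistable quotients, of slopes $\mu_1,\dots,\mu_l$, and $\mu^+(G_l^\perp/G_l)\le0$. Put $\mu_{l+1}=0$, and call $G_i$ a \emph{break} if $\mu_i>\mu_{i+1}$.

By the uniqueness of HN filtrations and \eqref{eq:dual}, the flags that refine to such a $G$ are its subflags containing all non-breaks. So $G$ occurs in $k_\gamma^t$ exactly when its non-breaks have degree $>t'$. The corresponding $D$ consist of the non-breaks and an arbitrary set of breaks of degree $>t'$.

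Suppose that a break of degree $>t'$ has $\mu_i-\mu_{i+1}>Cr$. Adding or removing it pairs these $D$ with opposite signs, and Step 1 applies to each pair. Each $D$ belongs to one $G$, so all such $G$ contribute negligibly in total. Call the remaining $G$ \emph{good}. The same reduction applies to $k^t_{\gamma,L}$, with $L'^\perp/L'$ and $t'-\deg L'$ in place of $V_\gamma$ and $t'$.

\emph{Step 3: the good flags.} Let $G$ be good. Let $j$ be the first index with $\deg G_j>t'$, or $j=l+1$ if there is none. The earlier members are breaks, so $\mu_1>\dots>\mu_j\ge0$.

All $G_i$ with $i\ge j$ have degree $>t'$. Otherwise one of least degree among them would satisfy $\mu_i\le0\le\mu_{i+1}$, and would be a non-break of degree $\le t'$. Descending from $\mu_{l+1}=0$, we get $\mu_i\le O(r)$ for $i\ge j$. Thus $t'<\deg G_i\le t'+O(r)$ for $i\ge j$, and all $\mu_i$ are $\ge-O(r)$. With \eqref{eq:dual}, this gives $\mu^+(V_\gamma/G_{j-1})\le O(r)$.

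By \eqref{eq:gap2}, it follows that $L'\subset G_{j-1}$, and then that $L'$ is a member of the HN filtration $G_1,\dots,G_{j-1}$ of $G_{j-1}$. Hence $\deg L'\le t'$, and $G$ is the HN filtration of $L'$ followed by a good flag of $L'^\perp/L'$. Conversely, if $\deg L'\le t'$, every such flag is good, because $L'$ is a break by \eqref{eq:gap2}.

So the same flags $D$ remain in $k_\gamma^t$ and in $k_{\gamma,L}^t$. Step 1 with $D_*=L'$ finishes the proof.
\end{proof}

\subsection{Exchanging the Fourier transforms}
A tower of small size need not satisfy $(C_0)$ anywhere, so it need not come from a tower of $L^\perp/L$. The comparison with $\vt^t_{P_k}$ rests on cancellation between towers.

\begin{lem}\label{lem:exchange}
The difference $\sum_\gamma\varepsilon(\kappa(\gamma))k^t_{\gamma,L}-\vt_{P_k}^t(a)$ is negligible.
\end{lem}
\begin{proof}
\emph{Step 1: reductions.} Write $P=P_k$. Call a subspace $A$ with $L\subset A\subset L^\perp$ \emph{moderate} if $\deg(A/L)\ge-Cr$, for a large constant $C$. By Lemma \ref{lem:basic}, applied to $V$ and to $L^\perp/L$, we may restrict both sums to the towers for which all $\tilde S_j$ are moderate. For a tower of $L^\perp/L$, the $\tilde S_j$ are the inverse images of the members of its chain. If $A$ is moderate, then $\deg A^\perp=\deg A+O(1)$ and \eqref{eq:gap} give $\mu^-(A^\perp)\ge-O(r)$.

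Take the Fourier transform of $f$ along $\tilde\nl_P$. Multiply it by a smooth cutoff at radius $e^r$ in the archimedean components of the dual variable and of $X\bmod\pl$, and transform back. The new function stays in a bounded set, and differs from $f$ by $O(e^{-Nr})$ in every seminorm. So we may replace $f$ by it. Lemma \ref{lem:slope}(a) and \eqref{eq:gap} now give three exact statements, for every moderate $A$.
\begin{enumerate}
\item[(i)] If $X\in\ul(\A)$ and the pairing $\Phi(X\cdot,\cdot)$ on $L\times A^\perp$ is rational and non-zero, then $f_a(X,v)=0$.
\item[(ii)] If $Y\in\ul$ and $YL\not\subset A$, then $f_a\,\psi(\langle Y,\cdot\rangle)$ has integral zero on every coset of $(L\wedge A^\perp)(\A)$.
\item[(iii)] The sum of $f_a(X,v+l)$ over $l\in L$ equals its integral over $L(\A)$.
\end{enumerate}
Indeed, a failure would give a non-zero rational pairing on $L\times A^\perp$, or a non-zero rational linear form on $L$, of size $\ll e^r$.

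\emph{Step 2: interpolation.} For $0\le i\le n$ consider chains
\[
\Sigma_i=(S_1,\dots,S_i,\tilde S_i,\dots,\tilde S_n,\tilde S_n+D_1,\dots,\tilde S_n+D_l).
\]
We require that all $\tilde S_j$ be moderate, that the radical $\tilde W$ of $\tilde S_n$ have degree $\le t$, and that $\tilde W\subsetneq D_1\subsetneq\dots\subsetneq D_l$ be isotropic subspaces of $\tilde S_n^\perp$ of degree $>t$.

Let $\omega_{\Sigma_i}(\xi)=\varepsilon(\kappa(\xi))$ if $X\in\cl$, the triple $\xi$ satisfies $(C_i)$ and gives rise to these $S_j$ and $\tilde S_j$, and $X',Y'$ stabilise $D$. Let it be zero otherwise. The condition on $Y'$ says that $\Psi(D_j\cap\tilde B,D_j^\perp\cap\tilde B)=0$, where $\tilde B=B\cap L^\perp=(\tilde S_n+Y\tilde W)^\perp$. So it can be read from the end of the chain. By Lemma \ref{lem:addL} and \eqref{eq:chain}, the function $\omega_{\Sigma_i}$ is invariant under $\nl(\Sigma_i)\times\nl(\Sigma_i)^\perp$. Put
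\[
\mathcal H_i=\sum_{\Sigma_i}(-1)^l\,\Theta_{\nl(\Sigma_i)}(\omega_{\Sigma_i},f_a).
\]
By \eqref{eq:kgD} and \eqref{eq:Cn}, $\mathcal H_n$ is the moderate part of $\sum_\gamma\varepsilon k_{\gamma,L}^t$, and it converges absolutely. By Lemma \ref{lem:addL}(c) and (iii), $\mathcal H_0$ is the moderate part of $\vt_P^t(a)$. It suffices to show that $\mathcal H_i$ is obtained by grouping the summands of $\mathcal H_{i+1}$.

\emph{Step 3: one exchange.} Fix $\Sigma_i$. Consider the $\Sigma_{i+1}$ with the same $S_1,\dots,S_i$, the same $\tilde S_{i+1},\dots,\tilde S_n$ and the same $D$; only $S_{i+1}$ varies. Let $\el$ be the algebra of the chain $\Sigma_i$ with $\tilde S_i$ deleted. It is contained in $\nl(\Sigma_i)$ and in each $\nl(\Sigma_{i+1})$.

Each $\omega_{\Sigma_{i+1}}$ is invariant under translation of $Y$ by $\el^\perp$. Indeed, $S_1,\dots,S_{i+1}$ are unchanged by $(*)$. Condition $(C_{i+1})$ is preserved because $\el^\perp L\subset\tilde S_{i+1}$. The remaining data are preserved by Lemma \ref{lem:addL}. So by \eqref{eq:poisson},
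\[
\sum_{S_{i+1}}\Theta_{\nl(\Sigma_{i+1})}(\omega_{\Sigma_{i+1}},f_a)=\Theta_\el(\omega,f_a),\qquad\omega=\sum_{S_{i+1}}\omega_{\Sigma_{i+1}} .
\]

Since $\el L\subset S_i$, the pairing $\Phi(X\cdot,\cdot)$ on $L\times\tilde S_i^\perp$ is constant on $X+\el(\A)$. By (i), we may replace $\omega$ by its restriction $\omega'$ to the triples with $XL\subset\tilde S_i$.

For these triples $X$ stabilises $\Sigma_i$. The condition $S_{i+1}+L=\tilde S_{i+1}$ now says that $YK_i$ (or $v$, if $i=0$) generates $\tilde S_{i+1}/\tilde S_i$ under $X$. By \eqref{eq:chain} and Lemma \ref{lem:addL}, the function $\omega'$ is therefore invariant under translation of $X$ by $\nl(\Sigma_i)$. A second use of \eqref{eq:poisson} gives $\Theta_\el(\omega',f_a)=\Theta_{\nl(\Sigma_i)}(\omega',f_a)$.

Finally, $\nl(\Sigma_i)$ contains $L\wedge\tilde S_i^\perp$. By (ii), we may restrict $\omega'$ to the triples with $YL\subset\tilde S_i$. This restriction is $\omega_{\Sigma_i}$.
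\end{proof}

\subsection{Proof of Proposition \ref{prop:cusp}}\label{par:end}
The first bound follows from \eqref{eq:growth} on $\bar V$, summed over $X_1$. We prove the second by induction on $n$.

Suppose first that $P\ne U$. If $V_i\supset V_P$, apply the induction hypothesis on $\bar V$ and sum over $X_1$. If $V_i\subset V_P$, then $\vt_P^t(a)$ is a sum of boundedly many expressions $\sum_{X_1}g(a^{-1}X_1a)$. Here $X_1$ runs over a class of $\mathfrak m'$, and $\|a\|^{-c}g$ stays in a bounded set of Schwartz functions by \eqref{eq:growth}. Discard the $X_1$ that do not stabilise $V_i$, and apply the Poisson formula along $\nl_{P'}/\nl_P$. The zero frequency gives $\vt^t_{P'}(a)$. Each discarded $X_1$ and each non-zero frequency has a non-zero coordinate that is expanded by a factor $\gg e^{h_i-h_{i+1}}$. This gives the bound.

Now let $P=U$, so that $P'=P_i$. We may assume that $h_1$ is large. Write
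\[
\vt^t-\vt^t_{P_i}=(\vt^t-\vt^t_{P_k})+(\vt^t_{P_k}-\vt^t_{P_k\cap P_i})+(\vt^t_{P_k\cap P_i}-\vt^t_{P_i}).
\]
The first difference is negligible by Lemmas \ref{lem:insert} and \ref{lem:exchange}. The other two vanish if $i=k$, and are covered by the case $P\neq U$ otherwise. The third is negligible because $h_k-h_{k+1}\gg h_1$. \qed

\section{The fine expansion}\label{sec:main}

\subsection{Holomorphy}\label{par:holo}
For $x=ay$ as above and $t\ge t_0=c\log\|a\|+O(1)$, no subspace has degree $>t$. So $\vt_P^t(x)$ equals a value $\vt_P^\infty(x)$ that depends neither on $t$ nor on the metric. For $\Re s>0$ put
\[
\vt_P(x,s)=\int_\R se^{-st}\vt_P^t(x)\,dt=e^{-st_0}\vt_P^\infty(x)+\int_{-\infty}^{t_0}se^{-st}\vt_P^t(x)\,dt .
\]
By Proposition \ref{prop:cusp}, the last expression is entire in $s$, and $\vt_P(x,0)=\vt_P^\infty(x)$. Taking the geometric mean of the two bounds of the proposition, we get, locally uniformly in $s$,
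\begin{equation}\label{eq:sbound}
\vt_P(x,s)-\vt_{P'}(x,s)\ll\|a\|^{c(1+|s|)}e^{-N(h_i-h_{i+1})}.
\end{equation}
By \eqref{eq:deg}, for $b\in A_P^\infty$ we have
\begin{equation}\label{eq:homog}
\vt_P(bx,s)=e^{(2\rho_P+(1-s)\ur_P)(H_P(b))}\vt_P(x,s).
\end{equation}

\begin{prop}\label{prop:holo}
The integrals $I_Q(\vt_\bullet(\cdot,s))$ converge absolutely, with a majorant independent of $\varepsilon$ and locally independent of $s\in\C$. For $\Re s>1$,
\begin{equation}\label{eq:cont}
Z_\varepsilon(f,s):=\int_{[U]}\vt_U(x,s)\,dx=\sum_Q\frac{e^{(1-s)\ur_Q(T)}}{(s-1)^{d_Q}\,\hat\theta_Q(\ur_Q)}\,I_Q(\vt_\bullet(\cdot,s)).
\end{equation}
\end{prop}
\begin{proof}
By \cite[Lemma 6.4]{A1}, the function $\Lambda_Q\vt$ is the sum, over $R\subset R'\subset Q$ and over translates by $R(F)\backslash Q(F)$, of
\[
F^{R}(x,T)\,\sigma_R^{R'}(H_R(x)-T)\sum_{R\subset P\subset R'}(-1)^{d_P-d_Q}\vt_P(x,s).
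\]
Here $F^R$ and $\sigma_R^{R'}$ are Arthur's characteristic functions for $M_Q$.

Let $x\in M_Q(\A)^1\bK$ lie in their support. Modulo $R(F)N_{R'}(\A)$, it has the form $ay$, with $y$ in a compact set and $a$ $R'$-reduced. Moreover $\log\|a\|\ll1+\max(0,h_i-h_{i+1})$, the maximum being over the $V_i$ in the flag of $R$ and not in that of $R'$; see \cite[Corollary 6.2]{A1} and \cite[\S3]{Zy}. If $R=R'$, the support is compact. Otherwise, choose $i$ with $h_i-h_{i+1}$ largest, and pair the $P$ that differ by $V_i$. By \eqref{eq:sbound}, the alternating sum is $\ll\|a\|^{-N}$. This proves the first assertion.

Langlands' combinatorial lemma gives
\[
\vt_U(x,s)=\sum_Q\sum_{\delta\in Q(F)\backslash U(F)}\tau_Q(H_Q(\delta x)-T)\,\Lambda_Q\vt(\delta x,s).
\]
Integrate, using the Iwasawa decomposition and \eqref{eq:homog}. The term of $Q$ is $I_Q$ times $\int_{\mathfrak a_Q}\tau_Q(H-T)e^{(1-s)\ur_Q(H)}dH$. For $\Re s>1$ this integral converges to the factor in \eqref{eq:cont}.
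\end{proof}

\subsection{The main result}\label{par:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
On a Siegel set, $\sum_\gamma|k_\gamma^t(x)|$ satisfies \eqref{eq:growth}. By Lemma \ref{lem:insert}, it is negligible for $t\le\eta^dh_1/2$. Hence, for $\Re s$ large,
\[
\int_{[U]}\int_\R|e^{-st}|\sum_\gamma|k_\gamma^t(x)|\,dt\,dx<\infty .
\]
We may therefore unfold $Z_\varepsilon(f,s)$. The orbit of $\gamma$ contributes $\varepsilon(\kappa(\gamma))$ times
\[
\int_{U_\gamma(\A)\backslash U(\A)}\int_\R se^{-st}\int_{[U_\gamma]}k_\gamma^t(ux)\,du\,dt\,dx .
\]
The group $U_\gamma(\A)$ preserves $\deg_xW$, and $N_\gamma(\A)$ preserves the metric induced on $V_\gamma$. By \eqref{eq:equiv}, the inner integral vanishes unless $\gamma$ is relevant and $t\ge\deg_xW$. In that case it equals $A^{t-\deg_xW}_{\cl_\gamma}((f_x)_\gamma)$. Thus, with absolute convergence,
\begin{equation}\label{eq:unfold}
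Z_\varepsilon(f,s)=\sum_{\gamma\text{ relevant, modulo }U(F)}\varepsilon(\kappa(\gamma))\,\zeta_\gamma(f,s).
\end{equation}

Take for $\varepsilon$ the characteristic function of one value $\kappa$. By Proposition \ref{prop:orbits}, the $m_j$ divide $\chi$, so the sum is finite. Now (1) follows from \eqref{eq:cont}, in which the $I_Q$ are entire.

At $s=0$, formula \eqref{eq:cont} reads
\begin{equation}\label{eq:value}
Z_\varepsilon(f,0)=\sum_Q(-1)^{d_Q}\hat\theta_Q(\ur_Q)^{-1}e^{\ur_Q(T)}I_Q(\vt^\infty_\bullet).
\end{equation}
The right side is continuous in $f$ and does not involve the metric. In the integral defining $Z_\varepsilon$, replacing $f$ by $f_y$ has the same effect as translating the metric by $y^{-1}$. This proves (2).

By Proposition \ref{prop:holo}, the value \eqref{eq:value} is bounded independently of $\varepsilon$. Taking $\varepsilon$ finitely supported, with suitable phases, gives $\sum_\kappa|Z_{\cl,\kappa}(f,0)|<\infty$. Finally, let $\varepsilon$ be the characteristic function of $\{\lambda_1=\lambda\}$. By dominated convergence, $Z_\varepsilon(f,0)$ is the series in (3). Lemma \ref{lem:partition}, applied on each $\bar V$, gives $\vt_P^\infty=k_{P,\ol}$. So \eqref{eq:value} is Zydor's formula \eqref{eq:J}.
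\end{proof}

\subsection{Consequences and examples}\label{par:cons}
\begin{proof}[Proof of Corollary \ref{cor:arthur}]
The Fourier transform on $V(\A)$ is taken for $\psi\circ\operatorname{Tr}_{E/F}\Phi$. Take $f=\phi\otimes\varphi$ and $\varepsilon=1$. By Lemma \ref{lem:partition}, $\vt_P^\infty(x)$ contains the factor
\[
\sum_{v\in V_P^\perp/V_P}\int_{V_P(\A)}\varphi_x(v+l)\,dl .
\]
By the Poisson formula, this factor is unchanged when $\varphi$ is replaced by $\hat\varphi=-\varphi$, so it vanishes. Hence $Z_\varepsilon(f,0)=0$. In \eqref{eq:unfold}, the tower with $v=0$ contributes $\cA_\cl(\phi,s)$, and all others have $\dim V_\gamma<n$.
\end{proof}

Suppose that $\chi$ is separable. Proposition \ref{prop:orbits} forces $\nu_1=0$ and $m_2=1$, since $q_1^2$ and $m_2^2$ divide $\chi$. So a single $\kappa$ occurs, and $J_\ol(f)$ is the value at $0$ of one finite sum. This is the range of \cite[Th\'eor\`eme 1.4]{Zy}, where different weights are used.

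Suppose next that $V$ is a hyperbolic plane, $\chi=z^2$ and $\lambda=0$. Apart from the tower with $v=0$, we have $m_1=z$ and $m_2=1$, and $\nu_1$ runs over a line over $F$. Let $e$ span $V_1$, let $X_1$ span $V_1\wedge V_1$, and put
\[
f^\flat(b,y)=\int_\bK\int_\A f_k(uX_1,ye)\psi(bu)\,du\,dk .
\]
With the measure on $\A_E^\times$ given by the Iwasawa decomposition, the theorem becomes
\[
J_\ol(f)=J_\cl^{U,0}(f(\cdot,0))+\mathop{\mathrm{f.p.}}_{s=0}\int_{\A_E^\times}f^\flat(0,y)|y|^sd^\times y+\sum_{b\in F^\times}\int_{\A_E^\times}f^\flat\Big(\frac b{y\bar y},y\Big)d^\times y .
\]
Here $\mathrm{f.p.}$ is the constant Laurent coefficient, and $J^{U,0}_\cl$ is the value at $T=0$ of the polynomial $J_\cl^{U,T}$. The first two summands together form the invariant distribution with $\kappa=0$. Each $b\in F^\times$ gives one further $\kappa$.

\end{document}
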